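\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\E}{E}
\newcommand{\lb}{\underline{\beta}}

\title{GARCH density forecasts from a moment recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the series representation, due to Abadir, Luati and Paruolo, of the $h$-step-ahead prediction density of a Gaussian GARCH(1,1) or GJR-GARCH(1,1). The coefficients of the series are negative moments of the conditional variance, and their expression in Tricomi functions results from iterating a one-step moment recursion. No joint density, multivariate change of variables or limit of special functions is needed. The proof covers the whole of the original parameter region. It shows that the statement requires two amendments: a scale factor must be restored in the coefficients, and at one boundary value of the parameters their series must be summed in the sense of Abel. The exact region of ordinary convergence, and a convergent recursion valid for all parameter values, are obtained as by-products.
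\end{abstract}

\section{Introduction}\label{sec_intro}

The GARCH model of \citet{Engle1982} and \citet{Bollerslev1986}, and its asymmetric version by \citet{Glosten1993}, known as GJR, are standard tools for measuring financial risk. Measures such as the Value at Risk and the Expected Shortfall depend on the distribution of a future return given present information. With Gaussian innovations this distribution is Gaussian one step ahead. At longer horizons it is not, because the future variance is random.

One strand of the literature describes the distribution through its moments. \citet{Baillie1992} obtained the integer moments of the prediction error under GARCH(1,1) and inserted them in a Cornish--Fisher expansion. \citet{Alexander2018} gave the first four moments in the GJR case, with Taylor approximations for half-integer powers of the variance. Another strand integrates the transition density numerically, see e.g.\ \citet{Park2019}.

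The density itself was found by \citet{ALP}, henceforth ALP.\footnote{Numbers of statements and equations, and all comments on them, refer to the text arXiv:1812.08409. The journal version has not been compared with it.} Their main result, Theorem 3.2, is a power series whose coefficients are $(h-2)$-fold sums of products of Tricomi functions. Their proof, which appears to be the only one in the literature, rests on seven lemmas. It builds the joint density of the future squared returns, changes variables in an $(h-1)$-fold integral, expands the integrand in a multiple series and integrates this term by term. Absolute convergence of the power series is deduced from a limit of the Tricomi function, with details given for $h=2$.

The present paper proves the theorem by working with the conditional variance at one date at a time. The return is Gaussian given its variance, so the Taylor coefficients of its density are negative moments of that variance. One binomial expansion expresses these moments through those of the previous date. Repeated substitution in this numerical identity then gives the formula of ALP.

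This route removes most of the original steps. Conditioning replaces the joint density and the change of variables. An expectation is taken after each single expansion, so that no multiple series has to be integrated; this matters because the multiple series need not converge absolutely, see Example \ref{ex_order}. After a rescaling, the only integral left is the one that defines the Tricomi function. Finally, all questions of convergence, at every horizon, are settled by the fact that the variance is bounded away from zero.

The ingredients have known sources. The formula, the use of the exponential and binomial series, and the inequality that makes the latter applicable are due to ALP. The moment recursion is the counterpart, for negative exponents, of the one used for positive integers by \citet{Baillie1992}. Real moments of $\beta+\alpha\varepsilon^2$, for Gaussian $\varepsilon$, were written as confluent hypergeometric functions by \citet{Nelson1990}. Gaussian scale mixtures are classical, see \citet{Andrews1974}. No result of these papers is assumed below.

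Two amendments to the statement in ALP are needed for $h\geq3$. First, a power of $\omega+\beta\sigma_1^2$ is missing from their displayed coefficients. Second, their parameter region includes a boundary on which the series for some coefficients diverge; there the formula holds with Abel sums. Both amendments are shown to be necessary, and neither reduces the parameter region.

Section \ref{sec_appr} sets out the model and the two lemmas behind the proof. Section \ref{sec_main} contains the theorem. Section \ref{sec_conv}, which the proof of the theorem does not use, examines the convergence of the coefficients. Section \ref{sec_conc} offers closing remarks, and Appendix \ref{sec_proofs} contains the proofs.

\section{The prediction density}\label{sec_appr}

This section reduces the prediction density to moments of the variance, and relates these moments across consecutive dates. The model is
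\begin{equation}\label{eq_model}
x_t=\sigma_t\varepsilon_t,\qquad
\sigma_{t+1}^2=\omega+(\alpha+\lambda 1_{x_t<0})\,x_t^2+\beta\sigma_t^2 ,
\end{equation}
with $\omega,\alpha,\beta>0$ and $\lambda\geq0$. All distributions are conditional on the information at time $0$. Hence $\sigma_1^2>0$ is a constant, and $\varepsilon_1,\varepsilon_2,\dots$ are i.i.d.\ $\mathrm N(0,1)$. Stationarity is not assumed. Fix a horizon $h\geq2$ and set
\[
b:=\omega+\beta\sigma_1^2,\qquad \delta:=\omega/b,\qquad V_t:=\sigma_t^2/b .
\]

By symmetry, the vector of signs of $\varepsilon_1,\dots,\varepsilon_{h-1}$ is uniform on $\mathcal S:=\{-1,1\}^{h-1}$ and independent of the squares $\varepsilon_t^2$. Write $\E_s$ for the expectation given that this vector equals $s$, so that $\E=2^{1-h}\sum_{s\in\mathcal S}\E_s$. For given $s$ and $t\leq h-1$, define $a_t:=\alpha+\lambda1_{s_t=-1}$ and
\[
\xi_1:=\frac{b}{2a_1\sigma_1^2},\qquad
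\xi_t:=\frac{\beta}{2a_t}\quad(t\geq2),\qquad
T_t:=1+\frac{\varepsilon_t^2}{2\xi_t}.
\]
Given the signs, the $T_t$ are independent and \eqref{eq_model} reads
\begin{equation}\label{eq_V}
V_2=T_1,\qquad V_{t+1}=\delta+\beta T_tV_t\quad(t\geq2).
\end{equation}
Because $T_t\geq1$, one has $V_t\geq\ell_t>0$, where
\begin{equation}\label{eq_ell}
\ell_2:=1,\qquad \ell_{t+1}:=\delta+\beta\ell_t .
\end{equation}

The first lemma places no restriction on the parameters.

\begin{lemma}[Density and negative moments]\label{lem_density}
For real $u$ and $\rho_u:=u^2/(2b)$, the density of $x_h$ is given by the absolutely convergent series
\begin{equation}\label{eq_mixture}
f_{x_h}(u)=(2\pi b)^{-\frac12}\sum_{j=0}^\infty\frac{(-\rho_u)^j}{j!}\,\E\bigl(V_h^{-j-\frac12}\bigr).
\end{equation}
\end{lemma}

The second lemma is stated in terms of $m_t(r):=\E_s(V_t^r)$ and $\mu_t(r):=\E_s(T_t^r)$. Note that $m_2=\mu_1$.

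\begin{lemma}[One step of the variance]\label{lem_step}
For $r<0$, $2\leq t\leq h-1$ and $0\leq d<\beta\ell_t$,
\begin{equation}\label{eq_step}
\E_s\bigl((d+\beta T_tV_t)^r\bigr)=\sum_{k=0}^\infty\binom rk d^k\beta^{r-k}\mu_t(r-k)\,m_t(r-k),
\end{equation}
and the series converges absolutely.
\end{lemma}

By \eqref{eq_V}, the left side of \eqref{eq_step} equals $m_{t+1}(r)$ at $d=\delta$.

\section{Main results}\label{sec_main}

The theorem is stated under the condition used by ALP. Let $\theta:=\omega/(2\sigma_1^2)$ and $\lb:=-\theta+\sqrt{\theta^2+2\theta}$.

\begin{ass}\label{ass_1}
If $h=3$, then $\beta\geq\lb$. If $h>3$, then $\beta\geq\max(\frac12,\lb)$. Nothing is required if $h=2$.
\end{ass}

For $a,\xi>0$, the Tricomi function is defined by
\begin{equation}\label{eq_Psi}
\Psi(a;c;\xi):=\frac1{\Gamma(a)}\int_0^\infty e^{-\xi v}v^{a-1}(1+v)^{c-a-1}\,\mathrm dv .
\end{equation}
Let $\gamma_h:=\beta^{h-1}/(a_1\cdots a_{h-1})$, $K_0:=0$ and $K_i:=k_1+\dots+k_i$. For $r<0$ put
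\begin{align}
A_h(r):=\frac{\pi^{\frac{h-1}2}}{(\beta\sigma_1^2)^{\frac12}}
\sum_{k_1=0}^\infty\cdots\sum_{k_{h-2}=0}^\infty
&\left\{\prod_{i=1}^{h-2}\binom{r-K_{i-1}}{k_i}\delta^{k_i}\beta^{r-K_i}\,
\Psi\bigl(\tfrac12;r-K_i+\tfrac32;\xi_{h-i}\bigr)\right\}\nonumber\\
&\cdot\,\Psi\bigl(\tfrac12;r-K_{h-2}+\tfrac32;\xi_1\bigr).\label{eq_A}
\end{align}
Both $\gamma_h$ and $A_h$ depend on $s$. For $h=2$ there is no summation, and the product in braces equals $1$. For $h\geq3$ the sums are evaluated as written, innermost first. They are ordinary sums, except that for $\beta=\lb$ each $\sum_k g_k$ is read as the Abel sum $\lim_{\tau\uparrow1}\sum_k\tau^kg_k$.

\begin{thm}[Prediction density of ALP]\label{thm_main}
Let $h\geq2$ and let Assumption \ref{ass_1} hold. Then all sums in \eqref{eq_A} exist. With
\[
c_j:=2^{1-h}\sum_{s\in\mathcal S}\gamma_h^{\frac12}A_h\bigl(-j-\tfrac12\bigr),
\]
the densities of $x_h$ and $z_h:=x_h^2$ are, for real $u$ and $w>0$,
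\begin{align}
f_{x_h}(u)&=(2\pi)^{-\frac h2}\sum_{j=0}^\infty\frac{(-\rho_u)^j}{j!}\,c_j,
&\rho_u&=\frac{u^2}{2b},\label{eq_fx}\\
f_{z_h}(w)&=(2\pi)^{-\frac h2}w^{-\frac12}\sum_{j=0}^\infty\frac{(-\rho_w)^j}{j!}\,c_j,
&\rho_w&:=\frac{w}{2b}.\label{eq_fz}
\end{align}
Both power series converge absolutely at every finite argument.
\end{thm}

\begin{proof}
Given in Appendix \ref{sec_proofs}.
\end{proof}

The proof checks that Assumption \ref{ass_1} implies $\delta\leq\beta\ell_t$, applies Lemma \ref{lem_step} $h-2$ times, and inserts the result in Lemma \ref{lem_density}. At $w=0$, both sides of \eqref{eq_fz} are understood as their limit $+\infty$.

Expression \eqref{eq_A} is equation (3.2) of ALP, except that they print $\omega^{K_{h-2}}$ in place of $\delta^{K_{h-2}}=(\omega/b)^{K_{h-2}}$. The two agree when returns are measured in units for which $b=1$. The difference is a slip in the last step of their Lemma A.5, where a factor $b^{-K_{h-2}}$ is lost. The next example shows that this factor cannot be omitted.

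\begin{example}[The scale factor]\label{ex_scale}
Take $h=3$, $\omega=0.1$, $\beta=0.7$ and $\sigma_1^2=1$. Then $\delta=0.125$ and Assumption \ref{ass_1} holds. By Lemma \ref{lem_step} with $d=\omega$, writing $\omega$ for $\delta$ in \eqref{eq_A} amounts to replacing $V_3=\delta+\beta T_2T_1$ in \eqref{eq_mixture} with the strictly smaller variable $\omega+\beta T_2T_1$. The resulting value of $f_{x_3}(0)$ is therefore too large.
\end{example}

The recursion also shows that neither the multiple sum nor the $2^{h-1}$ sign vectors have to be enumerated: the same triangular linear map takes the coefficients from each horizon to the next.

\begin{coro}[Updating the horizon]\label{cor_update}
Write $c_j^{(h)}$ for $c_j$ at horizon $h\geq2$, and let Assumption \ref{ass_1} hold at horizon $h+1$. Then, with the summation convention of \eqref{eq_A},
\[
c_j^{(h+1)}=\sum_{k=0}^\infty\binom{-j-\frac12}{k}\delta^k\phi_{j+k}\,c_{j+k}^{(h)},
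\qquad
\phi_n:=\frac{\sqrt\pi}{2\beta^{n}}\sum_{i=0}^1
\frac{\Psi\bigl(\frac12;1-n;\frac{\beta}{2(\alpha+i\lambda)}\bigr)}{\sqrt{\alpha+i\lambda}} .
\]
\end{coro}

\section{Convergence of the coefficients}\label{sec_conv}

This section clarifies the role of Assumption \ref{ass_1}. By Lemma \ref{lem_density}, the density is always an everywhere convergent power series. The assumption concerns only the representation \eqref{eq_A} of its coefficients, whose exact range of convergence is as follows.

\begin{prop}[Region of ordinary convergence]\label{prop_sharp}
Let $h\geq3$ and $s\in\mathcal S$. All the iterated sums in $A_h(-j-\frac12)$, $j=0,1,\dots$, converge in the ordinary sense if and only if
\begin{equation}\label{eq_sharp}
\delta<\beta\ell_t,\qquad t=2,\dots,h-1 .
\end{equation}
In that case \eqref{eq_fx} and \eqref{eq_fz} hold.
\end{prop}

In the original parameters, \eqref{eq_sharp} reads $\omega(1-\beta-\dots-\beta^{t-1})<\beta^t\sigma_1^2$, which is the strict form of the inequality in Lemma A.2 of ALP. For $\beta=\lb$ one has $\delta=\beta\ell_2$, so ordinary sums cannot be used on this boundary. The order of summation must be specified even away from it.

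\begin{example}[Order of summation]\label{ex_order}
Take $h=4$, $\omega=1$, $\sigma_1^2=4$ and $\beta=\frac12$. Then $\delta=\frac13$, and Assumption \ref{ass_1} holds with $\beta>\lb$. By \eqref{eq_unroll} below, the terms of $A_4(r)$ are proportional to
\[
\binom r{k_1}\binom{r-k_1}{k_2}\delta^{k_1+k_2}
\E_s\bigl((\beta T_3)^{r-k_1}(\beta T_2T_1)^{r-k_1-k_2}\bigr).
\]
Summing absolute values over $k_2$ gives $|\binom r{k_1}|\,\delta^{k_1}\E_s(Y^{r-k_1})$, where $Y:=\beta T_3(\beta T_2T_1-\delta)>0$. At $T_1=T_2=T_3=1$ one has $Y=\frac1{12}$. Hence $Y<\delta$ with positive probability, and the sum over $k_1$ is infinite. The double series thus converges as an iterated sum, but not absolutely.
\end{example}

All restrictions disappear if the binomial expansion is taken around a different point. This is a classical device, related to Euler's transformation of series, see \citet{Hardy1949}.

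\begin{prop}[Unrestricted parameters]\label{prop_all}
Let $\omega,\alpha,\beta>0$ and $\lambda\geq0$ be arbitrary. For $r<0$, $2\leq t\leq h-1$ and $q:=\delta/(\beta\ell_t)$,
\begin{equation}\label{eq_all}
m_{t+1}(r)=\sum_{n=0}^\infty\binom rn(1+q)^{r-n}
\sum_{k=0}^n\binom nk(-q)^{n-k}\delta^k\beta^{r-k}\mu_t(r-k)\,m_t(r-k).
\end{equation}
The $n$-th term lies between $0$ and $\ell_{t+1}^{\,r}\,|\binom rn|\,(\delta/\ell_{t+1})^n$, where $\delta/\ell_{t+1}<1$.
\end{prop}

Each $\mu_t$ is a multiple of a Tricomi function, see \eqref{eq_mu}. Starting from $m_2=\mu_1$, equations \eqref{eq_all} and \eqref{eq_mixture} therefore express the prediction density through convergent series of Tricomi functions for every $\beta>0$.

\section{Conclusions}\label{sec_conc}

The formula of ALP for the GARCH(1,1) prediction density follows from conditional Gaussianity and from the usual recursion for the moments of the variance, taken at negative half-integers. The lower bound on the variance justifies both expansions involved. The condition on $\beta$ only keeps a binomial series within its closed disc of convergence, and it can be dropped by moving the centre of that disc.

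The proof of Lemma \ref{lem_step} uses only the independence of the $T_t$ and the bound $T_t\geq1$. It applies unchanged to other symmetric innovations. An extension of Theorem \ref{thm_main} to such innovations would need the moments $\mu_t$ and a substitute for the exponential series in Lemma \ref{lem_density}.

\appendix
\section{Proofs}\label{sec_proofs}

The first three proofs make up the complete argument for Theorem \ref{thm_main}.

\begin{proof}[Proof of Lemma \ref{lem_density}]
Since $\varepsilon_h$ is independent of $V_h$, the law of $x_h$ given $V_h$ is $\mathrm N(0,bV_h)$. Hence
\[
f_{x_h}(u)=(2\pi b)^{-\frac12}\E\bigl(V_h^{-\frac12}e^{-\rho_u/V_h}\bigr).
\]
Expand the exponential. The absolute values of the terms add up to $V_h^{-1/2}e^{\rho_u/V_h}$, which is at most the constant $\ell_h^{-1/2}e^{\rho_u/\ell_h}$. Fubini's theorem gives \eqref{eq_mixture} and its absolute convergence.
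\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_step}]
Let $W:=\beta T_tV_t$. Since $W\geq\beta\ell_t>d$, one has
\[
(d+W)^r=\sum_{k=0}^\infty\binom rk d^kW^{r-k}.
\]
For $r<0$ the sign of $\binom rk$ is $(-1)^k$. The absolute values of the terms therefore add up to $(W-d)^r$, which is at most the constant $(\beta\ell_t-d)^r$. By Fubini's theorem, $\E_s$ can be taken term by term, and the resulting series converges absolutely. Finally, $T_t$ and $V_t$ are independent given the signs, so that $\E_s(W^{r-k})=\beta^{r-k}\mu_t(r-k)m_t(r-k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let first $h\geq3$. The number $\lb$ is the only positive root of $x^2+2\theta x-2\theta$, and at $x=\beta$ this polynomial equals $b(\beta-\delta)/\sigma_1^2$. Thus $\beta\geq\lb$ means $\beta\ell_2\geq\delta$. Moreover, if $\beta\ell_t\geq\delta$ and $\beta\geq\frac12$, then $\beta\ell_{t+1}=\beta(\delta+\beta\ell_t)\geq2\beta\delta\geq\delta$. Assumption \ref{ass_1} hence gives $\beta\ell_t\geq\delta$ for $2\leq t\leq h-1$, and all these inequalities are strict if $\beta>\lb$.

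If $\beta>\lb$, take $d=\delta$ in Lemma \ref{lem_step} to find, for all $r<0$,
\begin{equation}\label{eq_rec}
m_{t+1}(r)=\sum_{k=0}^\infty\binom rk\delta^k\beta^{r-k}\mu_t(r-k)\,m_t(r-k).
\end{equation}
If $\beta=\lb$, take $d=\tau\delta$ and let $\tau\uparrow1$. The left side of \eqref{eq_step} tends to $m_{t+1}(r)$ by bounded convergence, so \eqref{eq_rec} holds as an Abel sum.

Substitute \eqref{eq_rec} into itself for $t=h-1,\dots,2$, and use $m_2=\mu_1$. No sums are interchanged in doing so, and the result is
\begin{equation}\label{eq_unroll}
m_h(r)=\sum_{k_1=0}^\infty\cdots\sum_{k_{h-2}=0}^\infty
\left\{\prod_{i=1}^{h-2}\binom{r-K_{i-1}}{k_i}\delta^{k_i}\beta^{r-K_i}\mu_{h-i}(r-K_i)\right\}\mu_1(r-K_{h-2}).
\end{equation}
This holds also for $h=2$, where it reduces to $m_2=\mu_1$.

The variable $T_t-1=\varepsilon_t^2/(2\xi_t)$ has density $(\xi_t/\pi)^{1/2}v^{-1/2}e^{-\xi_tv}$ on $v>0$. By the definition \eqref{eq_Psi},
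\begin{equation}\label{eq_mu}
\mu_t(r)=\xi_t^{\frac12}\,\Psi\bigl(\tfrac12;r+\tfrac32;\xi_t\bigr).
\end{equation}
The sum in \eqref{eq_unroll} is therefore $(\xi_1\cdots\xi_{h-1})^{1/2}$ times the sum in \eqref{eq_A}. Since $\xi_1\cdots\xi_{h-1}=2^{1-h}\gamma_hb/(\beta\sigma_1^2)$, one has
\[
m_h(r)=(2\pi)^{-\frac{h-1}2}b^{\frac12}\gamma_h^{\frac12}A_h(r).
\]
Averaging over $s$ at $r=-j-\frac12$ gives $\E(V_h^{-j-1/2})=(2\pi)^{-(h-1)/2}b^{1/2}c_j$. Lemma \ref{lem_density} now yields \eqref{eq_fx}, with absolute convergence. Because $f_{x_h}$ is even, $f_{z_h}(w)=w^{-1/2}f_{x_h}(\sqrt w)$, which is \eqref{eq_fz}.
\end{proof}

The remaining proofs concern the supplementary results. As above, $W:=\beta T_tV_t$.

\begin{proof}[Proof of Corollary \ref{cor_update}]
Work at horizon $h+1$, and average \eqref{eq_rec} over the signs for $t=h$ and $r=-j-\frac12$. The factor $\mu_h$ depends only on $s_h$, and $m_h$ only on $s_1,\dots,s_{h-1}$, so they can be averaged separately. The average of $m_h(-n-\frac12)$ is $(2\pi)^{-(h-1)/2}b^{1/2}c_n^{(h)}$, and likewise with $h+1$ in place of $h$. By \eqref{eq_mu}, the average of $\beta^{-n-1/2}\mu_h(-n-\frac12)$ is $(2\pi)^{-1/2}\phi_n$. Cancelling the common constant gives the claim.
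\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
Under \eqref{eq_sharp}, Lemma \ref{lem_step} gives \eqref{eq_rec} with ordinary sums, and the rest of the proof of Theorem \ref{thm_main} applies.

Otherwise, let $t$ be the first index with $\beta\ell_t\leq\delta$. The sums over $k_i$ with $i>h-t$ then converge, and produce $m_t$ as in \eqref{eq_unroll}. Set $k_i=0$ for $i<h-t$. The sum over $k=k_{h-t}$ becomes a nonzero multiple of
\begin{equation}\label{eq_div}
\sum_{k=0}^\infty\binom rk\delta^k\E_s(W^{r-k}).
\end{equation}
Below, $C_1,C_2,C_3$ are positive constants that do not depend on $k\geq1$. The variable $W$ is a polynomial in $\varepsilon_1^2,\dots,\varepsilon_t^2$ with constant term $\beta\ell_t\leq\delta$. Hence $W\leq\delta(1+C_1/k)$ on the event $\{\max_{i\leq t}\varepsilon_i^2\leq1/k\}$, which has probability at least $C_2k^{-t/2}$. It follows that
\[
\delta^k\E_s(W^{r-k})\geq C_2k^{-\frac t2}\,\delta^r(1+C_1/k)^{r-k}\geq C_3k^{-\frac t2}.
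\]
For $r=-j-\frac12$ with $j\geq t+1$, one also has
\[
\left|\binom rk\right|=\prod_{i=1}^k\frac{i+j-\frac12}{i}\geq\binom{k+t}{t}\geq\frac{k^t}{t!}.
\]
The terms of \eqref{eq_div} are then unbounded, and the series diverges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_all}]
Let $D:=\delta/W-q$, so that $-q<D\leq0$. Since $|D|<1+q$,
\[
V_{t+1}^r=W^r(1+q+D)^r=\sum_{n=0}^\infty\binom rn(1+q)^{r-n}W^rD^n .
\]
Every term is non-negative, so $\E_s$ can be taken term by term. Expanding the polynomial $D^n$ and using $\E_s(W^{r-k})=\beta^{r-k}\mu_t(r-k)m_t(r-k)$ gives \eqref{eq_all}. The bound on the terms follows from $W^r\leq(\beta\ell_t)^r$ and $|D|\leq q$, because $(1+q)\beta\ell_t=\ell_{t+1}$ and $q/(1+q)=\delta/\ell_{t+1}$.
\end{proof}

\end{document}
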